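\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\rmd{{\rm d}}
\def\T{{\cal T}}

\begin{document}

\title{Spin-geodesic deviations in the Schwarzschild spacetime\\ at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spinning particle launched along a stable circular geodesic of the Schwarzschild spacetime oscillates, in the linear approximation, inside a tube whose width is proportional to its spin $s$. We prove that for small $s$ the untruncated Mathisson-Papapetrou-Dixon equations keep it in this tube forever, up to an error $O(s^{3/2})$, whatever the orientation of the spin. Spin-induced multipoles of any order are allowed. The proof rests on a closed formula for the twist of the spin precession. If the quadrupole coefficient is at least that of a black hole, the twist is positive on every stable bound geodesic and no radius $r_0>6M$ is excluded. For the pure pole-dipole particle one radius, $r_*\approx18.66M$, is excluded, and there the estimate is proved for times $s^{-n}$ with any $n$. At $r_0=6M$, where the linear solution fails, the particle either falls in or oscillates forever with an amplitude of order $s^{1/2}$. On nonresonant eccentric orbits with nonzero twist, the aligned spin component never changes by more than $O(s^2)$.
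\end{abstract}

\section{Introduction}

No general solution of the Mathisson-Papapetrou-Dixon equations \cite{math,papa,tulc,dixon} is known even in the Schwarzschild spacetime. Since the model only makes sense for small spin, it is natural to linearize it. Bini, Geralico and Jantzen \cite{bgj} did so for a particle with the initial data of a circular geodesic of radius $r_0>6M$. They found a radial oscillation on one side of $r_0$, a polar oscillation with beats and a slow azimuthal drift. The orbit then fills a tube whose width is proportional to the spin $s$.

The problem linear in the spin has since been solved for generic orbits \cite{wp,sw}. For a body with the multipoles of a black hole, approximate constants of motion are known at second order \cite{cdv,rid} and up to fourth order \cite{ramond}. Without truncation, the equatorial motion with aligned spin can be integrated \cite{fl}, and the general problem reduces to two degrees of freedom \cite{zel,biz}. Numerical studies of this reduced system show invariant curves, resonances and chaos \cite{maeda,zel,biz}, the last two even for very small spin \cite{zel}.

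These results do not decide whether the particle stays in the tube. A quantity conserved to finite order in $s$ controls the motion only for a time bounded by a power of $1/s$. The exact conservation laws are not enough either. As will be seen, they allow the spin to turn over and to feed a radial oscillation of amplitude $s^{1/2}$, much wider than the tube.

We show that this does not happen. The amplitudes found in \cite{bgj} are those of the exact motion at all times, and only the phases drift (Theorem~\ref{main}). The orbit is trapped between invariant tori, as in Arnold's proof of perpetual adiabatic invariance \cite{arnold}. The spin action and the perturbation shrink together as $s\to0$, so the existence of these tori depends on a coefficient of second order in the spin, the twist. We compute it for all stable bound geodesics and determine its sign. The same method settles the motion at $r_0=6M$ for a spin not in the orbital plane, and it applies to eccentric orbits.

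Let us recall the model. With $U=\rmd x/\rmd\tau$ the 4-velocity, the pole-dipole equations are
\begin{equation}\label{mpd}
\frac{DP^\mu}{\rmd\tau}=-\frac12R^\mu{}_{\nu\alpha\beta}U^\nu S^{\alpha\beta},\qquad
\frac{DS^{\mu\nu}}{\rmd\tau}=P^\mu U^\nu-P^\nu U^\mu,\qquad S^{\mu\nu}P_\nu=0 .
\end{equation}
The mass $m$ defined by $P=mu$, $u\cdot u=-1$, and the spin magnitude $s$ are constant. Choose an orthonormal frame $(u,f_1,f_2,f_3)$ with $S^{\mu\nu}=s(f_1^\mu f_2^\nu-f_2^\mu f_1^\nu)$, so that the spin vector is $S=sf_3$. The solutions of (\ref{mpd}) are the extremals of the 1-form \cite{kunzle,souriau}
\begin{equation}\label{Theta}
\Theta=m\,u\cdot\rmd x+s\,f_2\cdot Df_1 .
\end{equation}
Indeed, a displacement $\delta x$ and an infinitesimal Lorentz rotation $\Lambda$ of the frame change $\int\Theta$ by
\[
\int\Big[\Lambda_{\mu\nu}\Big(U^\mu P^\nu+\frac12\frac{DS^{\mu\nu}}{\rmd\tau}\Big)
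-\delta x_\mu\Big(\frac{DP^\mu}{\rmd\tau}+\frac12R^\mu{}_{\nu\alpha\beta}U^\nu S^{\alpha\beta}\Big)\Big]\rmd\tau .
\]

Spin-induced multipoles are included as usual by making $m$ a function of $(x,u,S)$ \cite{sp,vksh}. We take the rest mass as the unit for $m$, $s$, the energy and the angular momentum, and write
\begin{equation}\label{mass}
m=1-\frac\kappa2{\cal E}_{\mu\nu}S^\mu S^\nu+O(s^3),\qquad {\cal E}_{\mu\nu}=R_{\mu\alpha\nu\beta}u^\alpha u^\beta .
\end{equation}
We assume only that $m$ is analytic, also at the horizon, and invariant under all isometries, with $S$ an axial vector. The model of \cite{bgj} is $m\equiv1$, so that $\kappa=0$. A black hole has $\kappa=1$ and a neutron star has $\kappa>1$. In every case $U=u+O(s^2)$, and $Du/\rmd\tau$ is the linear spin-curvature force up to $O(s^2)$.

The constants implied by $O(\cdot)$ may depend on $M$, on the function $m$ and on a compact set of reference geodesics. They never depend on $\tau$. Unless stated otherwise they do not depend on the spin orientation.

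\section{Exact equations for arbitrary spin orientation in the Schwarzschild spacetime}

Consider the metric
\[
-N^2\rmd t^2+N^{-2}\rmd r^2+r^2(\rmd\theta^2+\sin^2\theta\,\rmd\phi^2),\qquad N^2=1-2M/r .
\]
Let $e_0$ be the 4-velocity of the static observers and $e_1$ the radial unit vector. Let $e_2$ point along the part of $u$ tangent to the spheres, and let $e_3$ complete a right-handed triad. Regarded as a Euclidean triad, $(e_1,e_2,e_3)$ has rotation 1-forms $\Omega_1,\Omega_2,\Omega_3$, and
\begin{gather*}
\rmd x=N\rmd t\,e_0+N^{-1}\rmd r\,e_1+r\Omega_3e_2-r\Omega_2e_3,\qquad e_3\cdot De_2=\Omega_1,\\
De_0=Mr^{-2}\rmd t\,e_1,\qquad De_1=Mr^{-2}\rmd t\,e_0+N(\Omega_3e_2-\Omega_2e_3).
\end{gather*}
Following Marck's construction for geodesics \cite{marck}, we boost first radially and then tangentially. With $b=\cosh\eta\,e_0+\sinh\eta\,e_1$, $q>0$ and $\gamma=(1+q^2)^{1/2}$, put
\[
u=\gamma b+qe_2,\qquad a_1=\sinh\eta\,e_0+\cosh\eta\,e_1,\qquad a_2=qb+\gamma e_2,\qquad a_3=e_3 .
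\]
In this frame ${\cal E}=Mr^{-3}{\rm diag}(-2-3q^2,\,1,\,1+3q^2)$ and
\begin{align}
a_2\cdot Da_1&=-q(\rmd\eta+Mr^{-2}\rmd t)+\gamma N\cosh\eta\,\Omega_3,\nonumber\\
a_3\cdot Da_2&=\gamma\Omega_1-qN\sinh\eta\,\Omega_2,\qquad a_1\cdot Da_3=N\cosh\eta\,\Omega_2,\label{conn}\\
a_1\cdot Du&=\gamma(\rmd\eta+Mr^{-2}\rmd t)-qN\cosh\eta\,\Omega_3 .\nonumber
\end{align}
Write the spin vector as $S=\sum S_ia_i$, with
\[
S_1+iS_2=\sqrt\Delta\,e^{i\psi},\qquad \Delta=s^2-S_3^2 .
\]
Up to a closed form, $sf_2\cdot Df_1$ equals $S_3\rmd\psi+S_3\,a_2\cdot Da_1+S_1\,a_3\cdot Da_2+S_2\,a_1\cdot Da_3$. Hence
\[
\Theta=-E\,\rmd t+\frac{m\gamma\sinh\eta}{N}\rmd r-qS_3\rmd\eta+S_3\rmd\psi+\sum J_i\Omega_i ,
\]
where
\begin{align}
E&=m\gamma N\cosh\eta+MqS_3/r^2, & J_3&=mrq+\gamma N\cosh\eta\,S_3,\nonumber\\
J_1&=\gamma S_1, & J_2&=N(\cosh\eta\,S_2-q\sinh\eta\,S_1).\label{EJ}
\end{align}
By Noether's theorem the energy $E$ and the Euclidean vector ${\bf J}=\sum J_ie_i$ are conserved. We take the polar axis along $\bf J$ and put $J=|{\bf J}|$, so that exactly
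\begin{equation}\label{polar}
\cos\theta=\gamma S_1/J .
\end{equation}

The rotations are eliminated as in the Andoyer reduction, used for this problem in \cite{ri,biz}. If $\varphi_1,\varphi_2$ are the precession and rotation Euler angles of the triad, then $\sum J_i\Omega_i=J\rmd\varphi_1+J_3\rmd\varphi_2$ and $\arg(J_1+iJ_2)=\pi-\varphi_2$. Dropping the closed form $J\rmd(\varphi_1+\varphi_2)$ leaves
\begin{equation}\label{red}
\vartheta=\frac{m\gamma\sinh\eta}{N}\rmd r-qS_3\rmd\eta+S_3\rmd\psi+\frac{J_1\rmd J_2-J_2\rmd J_1}{J+J_3}.
\end{equation}
For small spin, $q$ is the analytic function of $(r,\eta,S_i)$ determined by $J_3=(J^2-J_1^2-J_2^2)^{1/2}$. The exact motion at fixed $J$ is thus the Hamiltonian flow, in the time $t$, of $E$ with the symplectic form $\rmd\vartheta$ in the variables $(r,\eta,S_3,\psi)$.

We also need some first order relations. The curvature is invariant under radial boosts, so the spin force has the same form as on a circular orbit \cite{bgj},
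\begin{equation}\label{force}
Du/\rmd\tau=3Mq\gamma r^{-3}(S_3a_1+S_1a_3)+O(s^2).
\end{equation}
With $L=rq$ and $u^r=\gamma N\sinh\eta$ it follows that
\begin{gather}
L=J-ES_3+O(s^2),\qquad \frac{\rmd\phi}{\rmd\tau}=\frac L{r^2}+O(s^2),\qquad
\frac{\rmd\psi}{\rmd\tau}=-\frac{EL}{r^2+L^2}+O(s),\label{first}\\
\frac{\rmd u^r}{\rmd\tau}=-\frac M{r^2}+\frac{L^2(r-3M)}{r^4}+\frac{3MELS_3}{r^4}+O(s^2).\label{rad}
\end{gather}

By reflection symmetry, $m$, $q$ and $E$ depend on $S_1,S_2$ only through $S_1^2$, $S_1S_2$ and $S_2^2$. Each of these is $\Delta$ times a trigonometric polynomial in $2\psi$. The last term of (\ref{red}) also contains the factor $\Delta$. Therefore
\[
\vartheta=\vartheta_{\rm pl}+\Delta\vartheta_1,\qquad E=E_{\rm pl}+\Delta E_1 .
\]
The coefficients are analytic in $(r,\eta,S_3,\psi,s^2)$ and $\pi$-periodic in $\psi$, and they are defined for all small complex $S_3$ and $s^2$. In particular the aligned orientations $S_3=\pm s$ are regular points of these equations. The pair $(\vartheta_{\rm pl},E_{\rm pl})$ describes planar motion with spin $S_3$ normal to the plane, and $\psi$ is ignorable in it. Consequently $\rmd S_3/\rmd\tau=O(s^2)$.

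Canonical coordinates are obtained in two steps. First, at fixed $S_3$ the form $\rmd\vartheta_{\rm pl}$ is an area form in the $(r,\eta)$ plane. In canonical coordinates $(X,Y)$ for it, which depend on $S_3$,
\[
\vartheta_{\rm pl}=Y\rmd X+S_3\rmd\psi+B(X,Y,S_3)\,\rmd S_3
\]
up to an exact form, and the shift $\psi\to\psi-B$ removes the last term. Near a stable bound geodesic we take $(X,Y)$ to be the angle and action $(\chi,I)$ of the planar radial motion. Near a stable circular geodesic, $z=\sqrt Ie^{i\chi}$ and $\bar z$ are analytic coordinates.

Second, we use Moser's deformation argument \cite{moser65}. For $0\le\lambda\le1$ define a vector field $V_\lambda$ by
\[
\iota_{V_\lambda}\rmd(\vartheta_{\rm pl}+\lambda\Delta\vartheta_1)=-\Delta\vartheta_1 .
\]
Its flow up to $\lambda=1$ pulls $\rmd\vartheta$ back to $\rmd\vartheta_{\rm pl}$. Since $V_\lambda$ is divisible by $\Delta$, so is the displacement of every coordinate. We obtain canonical pairs $(I,\chi)$ and $(A,\psi)$, with $A=S_3+O(s^2)$, in which the exact Hamiltonian is
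\begin{equation}\label{H}
H=h(I,A)+\Delta\,H_1(I,\chi,A,\psi,s^2),\qquad \Delta=s^2-A^2 .
\end{equation}
Here $h=E_{\rm pl}$. At zero spin
\begin{equation}\label{H1}
H_1=E_1-\vartheta_1(V),
\end{equation}
where $V$ is the unperturbed vector field in the time $t$, including the precession in (\ref{first}).

Both steps are smooth on the whole sphere of spin orientations. The $k$-th angular harmonic of a smooth function vanishes to order $|k|$ at the poles of the sphere. Hence the coefficient of $e^{2ik\psi}$ in $H$ is divisible by $\Delta^{|k|}$. The same remains true after any further smooth transformation.

\section{The twist of the spin precession}

Average (\ref{H}) over both angles and solve for the radial action at fixed $E$ and $J$. The result is
\[
I=F(A)+\Delta\,G+O(s^3),
\]
where $F$ is the planar radial action and, by (\ref{H1}), $2\pi G$ is the $\psi$-average of $\oint[\vartheta_1(V)-E_1]\rmd t$ over one radial period of the geodesic. In one radial period $\psi$ decreases by $2\pi\,\partial I/\partial A$. We define the frequency ratio and the twist by
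\begin{equation}\label{def}
\nu=F'(0),\qquad \T=\frac{\partial^2I}{\partial A^2}\bigg|_{A=s=0}=F''(0)-2G .
\end{equation}

On a geodesic with orbital angle $\phi$ put $\mu=M/L$. Then $q=L/r$, $N^2=1-2\mu q$ and
\[
\frac{\rmd q}{\rmd\phi}=-u^r,\qquad (u^r)^2=R\equiv E^2-N^2\gamma^2,\qquad \frac M{r^3}\rmd\tau=\frac\mu Lq\,\rmd\phi .
\]
We will use the following variation. Change $J_3$ and $m$ at fixed $r$ and $\eta$. At zero spin (\ref{EJ}) gives $\delta(m\gamma)=(\delta m+q\,\delta J_3/r)/\gamma$, so the change of $(m\gamma\sinh\eta/N)\rmd r-E\rmd t$ along the geodesic is
\begin{equation}\label{var}
-\delta J_3\,\rmd\phi-\delta m\,\rmd\tau .
\end{equation}

Consider first $F$, for $m\equiv1$. Variation of the planar action with respect to $S_3=A$ gives $\rmd\psi=-a_2\cdot Da_1$. By (\ref{conn}),
\[
2\pi F'(A)=\oint a_2\cdot Da_1=\oint\Big[\frac{N\cosh\eta}{\gamma}\,\rmd\phi-\frac q\gamma\,a_1\cdot Du\Big].
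\]
Using (\ref{EJ}) and (\ref{force}), this becomes
\begin{equation}\label{Fp}
2\pi F'(A)=\oint\Big[\frac{\hat E}{\gamma^2}-\frac{3\mu q^3A}{L}\Big]\frac{\rmd q}{(\hat E^2-N^2\gamma^2)^{1/2}}+O(A^2),
\end{equation}
with $\hat E=E-\mu q^3A/L$, $L=J-EA$ and $\mu=M/L$. The integral may be taken on a fixed complex contour around the two turning points, so we can differentiate under the integral sign. At $A=0$ we have $\partial_A\hat E=-\mu q^3/L$ and $\partial_AN^2=-2E\mu q/L$, and therefore
\[
\partial_A\frac{\hat E}{\gamma^2(\hat E^2-N^2\gamma^2)^{1/2}}
=\frac\mu L\,\frac{N^2q^3-E^2q}{R^{3/2}}=-\frac\mu L\,\frac{q(R+N^2)}{R^{3/2}} .
\]
The quadrupole is added by means of (\ref{var}), with $\delta m=-\frac12\kappa{\cal E}_{33}A^2$. We obtain
\begin{equation}\label{Fpp}
\nu=\frac1{2\pi}\oint\frac{E\,\rmd\phi}{\gamma^2},\qquad
2\pi LF''(0)=\mu\oint\Big[-\frac{qN^2}R+(\kappa-1)q(1+3q^2)\Big]\rmd\phi .
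\end{equation}

Three terms contribute to $G$. The first comes from $\delta J_3=-(J_1^2+J_2^2)/2L$ in (\ref{var}). Its $\psi$-average is
\[
\frac\Delta{4L}\,(1+E^2+2\mu q^3)\,\rmd\phi .
\]
The second is the last term of (\ref{red}). With $c=-qu^r/\gamma$ and $\rmd\psi=-E\rmd\phi/\gamma^2$, its average is
\[
\frac\Delta{4L}\,(2E\,\rmd\psi+\gamma\,\rmd c-c\,\rmd\gamma)=\frac\Delta{4L}\Big[(2q^2N^2-2E^2)\,\rmd\phi+\rmd(\gamma c)\Big].
\]
The third comes from the average $\delta m=\frac14\kappa\Delta\,{\cal E}_{33}$ in (\ref{var}). We add the three and use the identity
\[
-\rmd(qu^r)=(E^2-1+3\mu q-2q^2+5\mu q^3)\,\rmd\phi ,
\]
which gives
\begin{equation}\label{G}
2\pi LG=\frac\mu4\oint\big[3q\gamma^2-\kappa q(1+3q^2)\big]\rmd\phi .
\end{equation}
Combining (\ref{def}), (\ref{Fpp}) and (\ref{G}), the twist is
\begin{equation}\label{twist}
\T=\frac{\mu}{2\pi L}\oint\Big[-\frac{qN^2}{R}-q+\frac32(\kappa-1)\,q(1+3q^2)\Big]\rmd\phi .
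\end{equation}

To find its sign we use Darwin's parametrization \cite{darwin},
\[
y\equiv M/r=v(1+e\cos\xi),\qquad W=1-4v-2y .
\]
The stable bound geodesics are those with $0\le e<1$ and $0<(6+2e)v<1$. On them $W>0$ and
\[
\mu^2=v\,[1-(3+e^2)v],\qquad \rmd\phi=W^{-1/2}\rmd\xi,\qquad R=(ev/\mu)^2\,W\sin^2\xi .
\]
Two integrations by parts, starting from $\sin^{-2}\xi=-(\cot\xi)'$, give for any analytic $g(q)$
\begin{equation}\label{fp}
-\oint\frac{g\,\rmd\phi}{R}=\int_0^{2\pi}\sin^2\xi\;\partial_q^2\big(gW^{-3/2}\big)\,\rmd\xi .
\end{equation}
In particular
\begin{equation}\label{i1}
-\oint\frac{qN^2}R\rmd\phi=\mu\int_0^{2\pi}\frac{\sin^2\xi}{W^{7/2}}\big[-4W^2+6(1-4y)W+15y(1-2y)\big]\rmd\xi .
\end{equation}
For a function $f$ of $\cos\xi$, integration by parts also gives $\int f\cos\xi=\int f'\sin^2\xi$ and $\int f\cos2\xi=\frac13\int f''\sin^4\xi$. Applied to $f=W^{-1/2}$, with $1=2\sin^2\xi+\cos2\xi$, these yield
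\begin{equation}\label{i2}
\oint q\,\rmd\phi=\frac{\mu}{1-(3+e^2)v}\int_0^{2\pi}\frac{\sin^2\xi}{W^{5/2}}\big[2W^2+e^2vW+e^2v^2\sin^2\xi\big]\rmd\xi .
\end{equation}
Now $1-(3+e^2)v\ge W$ and $e^2v^2\sin^2\xi=e^2v^2-(y-v)^2\le2vy$. Subtracting (\ref{i2}) from (\ref{i1}) and using $1-2y=W+4v$, we find for $\kappa\ge1$
\begin{equation}\label{pos}
\T\ge\frac{\mu^2}{2\pi L}\int_0^{2\pi}\frac{\sin^2\xi}{W^{7/2}}\big[(23v+3y)W+58vy\big]\rmd\xi>0 .
\end{equation}
Thus for $\kappa\ge1$ the twist is positive on every stable bound geodesic.

For a circular geodesic, $v=M/r_0$, we use the notation of \cite{bgj},
\begin{gather*}
\zeta_K^2=\frac M{r_0^3},\qquad \gamma_K^2=\frac{1-2v}{1-3v},\qquad
\Omega_{\rm(orb)}^2=\frac{\zeta_K^2}{1-3v},\qquad \Omega_{\rm(ep)}^2=\frac{1-6v}{1-3v}\,\zeta_K^2 ,
\end{gather*}
and put $L_0=r_0^2\Omega_{\rm(orb)}$. Setting $e=0$ in (\ref{Fpp}), (\ref{twist}) and (\ref{i1}) gives $\nu=\zeta_K/\Omega_{\rm(ep)}>1$ and
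\begin{equation}\label{Tc}
\T=\frac{3v\,[\,Q(v)+\kappa-1\,]}{2L_0(1-3v)(1-6v)^{1/2}},\qquad
Q(v)=\frac{v(1-3v)(11-85v+174v^2)}{(1-6v)^3}.
\end{equation}
The function $Q$ increases from $0$ to $\infty$ on $0<v<1/6$. Indeed,
\[
\frac{Q'}Q=\frac1v+\Big(\frac{18}{1-6v}-\frac3{1-3v}\Big)+\frac{348v-85}{11-85v+174v^2},
\]
and the three terms exceed $6$, $15$ and $-21$ respectively. The last bound holds because both $11-85v+174v^2$ and $146-1437v+3654v^2$ have negative discriminant.

So for $\kappa<1$ the twist vanishes at exactly one radius $r_*>6M$. For $\kappa=0$ the number $x=r_*/M$ satisfies
\begin{equation}\label{rstar}
x^4-29x^3+226x^2-645x+522=0 .
\end{equation}
The left hand side is $-2016$ at $x=18$ and $1263$ at $x=19$. Since the polynomial is monic, the root $x\approx18.66$ is irrational.

\section{Deviations from stable geodesics at all times}

We use Moser's small twist theorem \cite{moser62}, in the analytic form of \cite[\S\S32--34]{sm}. Consider a map of the annulus $|\rho|\le1/2$,
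\begin{equation}\label{map}
\psi\to\psi+\alpha+\sigma\rho+g_1(\psi,\rho),\qquad \rho\to\rho+g_2(\psi,\rho),\qquad 0<|\sigma|\le1 ,
\end{equation}
with $g_1,g_2$ real analytic in a fixed complex neighborhood of the annulus. Suppose that every closed graph over $\psi$ meets its image. There is a number $\epsilon_0>0$, depending on the neighborhood but not on $\alpha$ or $\sigma$, such that if $|g_1|+|g_2|\le\epsilon_0|\sigma|$ there, then the annulus contains an invariant closed graph over $\psi$. The intersection hypothesis holds for the period map of a Hamiltonian periodic in $\psi$, since such a map preserves $\oint\rho\,\rmd\psi$.

\begin{lemma}\label{bar}
Let $H=\bar h(I,A)+Z$ be real analytic and let $\bar h(I_c,A_c)=E$. Suppose that $\bar h$ is bounded in a fixed complex neighborhood of $(I_c,A_c)$. Suppose that $|\partial_I\bar h|$ and $|{\cal I}''|$ are bounded below at this point, where $I={\cal I}(A)$ solves $\bar h=E$. Suppose finally that $|Z|\le\epsilon\delta^2$ for complex $|I-I_c|<\delta$, $|A-A_c|<\delta$, with the angles in a fixed complex strip. If $\delta$ and $\epsilon$ are less than constants that depend only on these bounds and on the strip, then the level $H=E$ contains an invariant torus in $|I-I_c|<\delta$, $|A-A_c|<\delta$ which is a graph over $(\chi,\psi)$.
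\end{lemma}

To prove this, put $A=A_c+c_1\delta\rho$ with $c_1$ small and fixed, and solve $H=E$ for $I={\cal I}(A)+O(\epsilon\delta^2)$. With $\chi$ as the time, $-I$ is the Hamiltonian of the pair $(A,\psi)$. By Cauchy's estimates the period map has the form (\ref{map}), with
\[
\sigma=-2\pi c_1\delta\,{\cal I}''(A_c),\qquad g_1=O(\delta^2+\epsilon\delta),\qquad g_2=O(\epsilon\delta).
\]
Moser's theorem applies, and the flow sweeps the invariant curve into the required torus.

Such a torus separates the three-dimensional energy level, so no orbit can cross it. It may lie partly in the region $|A|>s$. This does no harm, since (\ref{H}) is analytic there too.

Now let the particle start on the circular geodesic at $r_0>6M$, with $u$ equal to the geodesic 4-velocity up to $O(s^2)$. This covers the case in which $U$ is the geodesic 4-velocity. Let $S_3(0)=s\cos\beta$. Then $L(0)=L_0+O(s^2)$. By (\ref{rad}), the planar system with spin $S_3(0)$ has its equilibrium at $r_0+a+O(s^2)$, where
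\begin{equation}\label{a}
a=\frac{3MEL_0\,s\cos\beta}{r_0^4\Omega_{\rm(ep)}^2}=\frac{3\sqrt v\,(1-2v)}{1-6v}\,s\cos\beta
\end{equation}
to first order. Hence $z(0)=O(s)$. On the energy level $I-I(0)\approx\nu[A-A(0)]$. The constraint $|A|\le s$ alone would therefore allow $I$ to be of order $s$, which is a radial amplitude of order $s^{1/2}$.

To exclude this, give weight one to each of $z,\bar z,A,s$. Let $\omega_r$ and $\omega_s$ be $\partial_Ih$ and $\partial_Ah$ at $I=A=0$, so that $\omega_s/\omega_r=-\nu+O(s)$. The perturbation in (\ref{H}) is a sum of terms
\[
\Delta\,z^j\bar z^lA^ps^{2n}e^{2ik\psi}.
\]
Such a term is removed by a Lie transform whose generator is a multiple of the term itself, provided that the divisor $(j-l)\omega_r+2k\omega_s$ is not zero.

The transform creates only terms that are again divisible by $\Delta$ and have higher weight. For $\partial_Ih-\omega_r$ and $\partial_Ah-\omega_s$ have positive weight. Also, the bracket of two multiples of $\Delta$ is a multiple of $\Delta$, and its weight exceeds that of either one. In the region $|z|,|A|=O(s)$ the transform changes $z$ and $A$ by $O(s^2)$.

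Because $\nu>1$, the divisors are bounded away from zero whenever $j+l\le2$ and $(j-l,k)\ne(0,0)$. This is so even at the resonant radii, such as $r_0=42M/5$ where $2\nu=3$. We remove all these terms up to weight five, in order of increasing weight. The only angle-dependent terms left up to that weight are $\Delta$ times a cubic in $z,\bar z$. Thus
\begin{equation}\label{nf}
H=\bar h(I,A)+Z,\qquad Z=O\big(s^2(|z|+|\bar z|)^3+s^6\big),
\end{equation}
for complex $z,\bar z,A$ of order $s$. The average of the weight two term has not changed, so ${\cal I}''=\T+O(s)$ in this region.

Assume that $\T\ne0$. Let $z_0=|z(0)|$ and $d=Ks^{3/2}$, with $K$ a large constant. We apply Lemma~\ref{bar} with
\[
I_c=z_c^2,\qquad z_c=z_0\pm d,\qquad \delta=\tfrac12z_cd ,
\]
using the lower sign only if $z_0\ge2d$. In both cases $d\le z_c=O(s)$. Then $\delta\le I_c/2$, so $z$ and $\bar z$ are analytic functions of $(I,\chi)$ in the domain of the lemma. Moreover $|I_c-z_0^2|>\delta$, so the initial point lies outside this domain. By (\ref{nf}),
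\[
\frac{|Z|}{\delta^2}\le C\Big(\frac{s^2z_c}{d^2}+\frac{s^6}{d^4}\Big)\le C'(K^{-2}+K^{-4}).
\]
We fix $K$ so large that the lemma applies for all small $s$. The orbit then lies inside the outer torus, and outside the inner one when that is used. It exists for all times and
\begin{equation}\label{amp}
\big|\,|z(\tau)|-z_0\big|\le2Ks^{3/2}.
\end{equation}

It remains to return to the physical variables. Since $I=O(s^2)$, conservation of $H$ gives $A=A(0)+O(s^2)$. Hence $S_3=S_3(0)+O(s^2)$ and $L=L_0+O(s^2)$. Also $\Delta=\Delta(0)+O(s^3)$, so that $\sqrt\Delta=s\sin\beta+O(s^{3/2})$.

With a suitable origin of $\chi$ we have $r=r_0+a-c_2\,{\rm Re}\,z+O(s^2)$ for a constant $c_2>0$, and the initial data give $c_2z(0)=a+O(s^2)$. If $z_0\ge3d$, then $|z|\ge d$ at all times and $\rmd\chi/\rmd t=\partial_IH=\omega_r+O(s)$. We then measure $\chi$ from its initial value. If $z_0<3d$, then both $a$ and $z$ are $O(s^{3/2})$, and we may simply replace $\chi$ by $\Omega_{\rm(ep)}\tau$. Together with (\ref{polar}) and (\ref{first}), this proves the main result.

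\begin{theorem}\label{main}
Let $r_0$ range over a compact subset of $(6M,\infty)$, which for $\kappa<1$ does not contain $r_*$. There is $s_0>0$ such that, for $s<s_0$ and every initial spin orientation, the exact motion with the above circular geodesic data exists for all $\tau\in\mathbb R$ and satisfies
\begin{align}
r&=r_0+a\,(1-\cos\chi)+O(s^{3/2}),\nonumber\\
\cos\theta&=(\gamma_K/L_0)\,s\sin\beta\,\cos\psi+O(s^{3/2}),\label{sol}\\
S_3&=s\cos\beta+O(s^2),\nonumber
\end{align}
uniformly in $\tau$. Here $a$ is given by (\ref{a}), $\chi(0)=0$, and
\begin{gather*}
\frac{\rmd\chi}{\rmd\tau}=\Omega_{\rm(ep)}+O(s),\qquad \frac{\rmd\psi}{\rmd\tau}=-\zeta_K+O(s),\\
\frac{\rmd\phi}{\rmd\tau}=\Omega_{\rm(orb)}\Big(1-2\,\frac{r-r_0}{r_0}\Big)+O(s^2).
\end{gather*}
\end{theorem}

In the notation of \cite{bgj}, $a=\pm r_0\Sigma_\perp$ and $(\gamma_K/L_0)s\sin\beta=\Sigma_\Vert$. In that paper the polar angle is measured from the plane of the reference geodesic. This plane is tilted by a fixed angle $O(s)$ from the plane orthogonal to $\bf J$, and the tilt produces the term at the orbital frequency that is responsible for the beats. The phases $\chi$ and $\psi$ are monotonic, so the particle returns to each wall of the tube indefinitely, within the stated error. The size of the tube is therefore sharp.

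Three further cases can be treated with the same tools.

\begin{enumerate}

\item $r_0=r_*$, $\kappa=0$.

The twist vanishes and Lemma~\ref{bar} does not apply. However, $\nu^2=(r_*-3M)/(r_*-6M)$ is irrational by (\ref{rstar}), so no divisor vanishes. Each weight contains only finitely many terms, because $e^{2ik\psi}$ comes with the factor $\Delta^{|k|}$. For any $n\ge2$ and small $s$ we can thus remove all angle-dependent terms up to weight $n+3$. Then $|z|$ changes at a rate $O(s^{n+3})$. It follows that (\ref{amp}), and with it all the estimates of Theorem~\ref{main}, hold for $|\tau|\le s^{-n}$, with constants depending on $n$.

\item $r_0=6M$, any $\kappa$, with $|\cos\beta|$ bounded away from zero.

The amplitude (\ref{a}) is now infinite. The geodesic has $E_0=\sqrt8/3$ and $L_0=\sqrt{12}M$. With $\tilde r=r-6M$, Eq.~(\ref{rad}) becomes
\begin{equation}\label{isco}
\frac{\rmd u^r}{\rmd\tau}=\frac M{r^4}\big(4\sqrt6\,MS_3-\tilde r^2\big)+O(s^2+|L-L_0|).
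\end{equation}

Suppose first that $\cos\beta<0$. As long as $3M\le r\le7M$ and $0\le\tau\le s^{-1/2}$, both $S_3$ and $L$ change by $O(s^{3/2})$, since $\rmd S_3/\rmd\tau=O(s^2)$. Hence $\rmd u^r/\rmd\tau\le-c_3(\tilde r^2+s)$ for some $c_3>0$. After a time of order one we also have $\rmd r/\rmd\tau\le u^r/2<0$. Rescaling $\tilde r$ by $s^{1/2}$ and $\tau$ by $s^{-1/4}$ and comparing with the corresponding equalities, whose solutions blow up, shows that $r=3M$ is reached in a time $O(s^{-1/4})$. There the data differ by $o(1)$ from those of the ingoing geodesic with constants $E_0,L_0$, which crosses the horizon. By continuous dependence, the particle is captured within a proper time $O(s^{-1/4})$.

Suppose next that $\cos\beta>0$. In the construction of (\ref{H}) take $X=r$, with $Y=0$ at $\eta=0$. Consider the region where $\tilde r=O(s^{1/2})$, $Y=O(s^{3/4})$ and $A-A(0)=O(s^{3/2})$. Expanding (\ref{EJ}) there gives, up to a constant,
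\[
E_0H=E_0\omega_s[A-A(0)]+\frac{N^4(r_0)}2Y^2+\frac M{r_0^4}\Big(\frac{\tilde r^3}3-4\sqrt6\,Ms\cos\beta\;\tilde r\Big)+O(s^2),
\]
with $\omega_s=-\zeta_K/\sqrt2\neq0$. Solve this for $A$, use $\psi$ as the time and rescale $\tilde r$ and $Y$ by $s^{1/2}$ and $s^{3/4}$. The new Hamiltonian is $s^{1/4}[K_0+O(s^{1/2})]$, where $K_0$ is a cubic oscillator independent of $s$. The initial point lies, up to $O(s^{1/2})$, on the closed orbit of $K_0$ with turning points $\tilde r=0$ and $\tilde r^2=12\sqrt6\,Ms\cos\beta$.

In action-angle variables $(\hat I,\hat\chi)$ for $K_0$, the period map is
\[
\hat\chi\to\hat\chi+s^{1/4}\omega(\hat I)+O(s^{3/4}),\qquad \hat I\to\hat I+O(s^{3/4}).
\]
The derivative of the period of a cubic oscillator with respect to its energy is a positive multiple of an integral of the form (\ref{fp}), with $g=1$ and $W$ positive and linear. It is therefore positive, and $\omega'\ne0$. On an annulus of width $\delta=Ks^{1/4}$ in $\hat I$ the map has the form (\ref{map}), with $\sigma$ of order $s^{1/4}\delta$ and $(|g_1|+|g_2|)/|\sigma|=O(\delta+K^{-2})$. For large $K$ there are invariant curves on both sides of the initial point, so $\hat I$ never changes by more than $O(s^{1/4})$. The particle oscillates forever, with
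\begin{equation}\label{iscores}
\inf_\tau r=6M+O(s^{3/4}),\qquad \sup_\tau r=6M+\big(12\sqrt6\,Ms\cos\beta\big)^{1/2}+O(s^{3/4}).
\end{equation}

\item Eccentric geodesics.

Let the initial data lie on a geodesic from a compact set of stable bound geodesics with $e>0$, $2\nu\notin\mathbb Z$ and $\T\ne0$. By (\ref{pos}) the last condition is automatic for $\kappa\ge1$. Since $\nu$ is analytic and nonconstant, and $\T$ is analytic and not identically zero, the excluded geodesics form a set of measure zero.

Give weight one to $A$ and $s$ only. The terms of weight two and three in (\ref{H}) contain only the harmonics $e^{2ik\psi}$ with $|k|\le1$, because $\Delta^2$ has weight four. Their divisors are proportional to $j-2k\nu$ with $j\in\mathbb Z$, and these are bounded away from zero unless $j=k=0$. Two Lie transforms, which change $I$ and $A$ by $O(s^2)$, give $H=\bar h+Z$ with $Z=O(s^4)$ and ${\cal I}''=\T+O(s)$. Lemma~\ref{bar} applies with $\delta=Ks^2$ and $A_c=A(0)\pm2\delta$, since $|Z|/\delta^2=O(K^{-2})$. Hence, for small $s$ and all $\tau$,
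\begin{equation}\label{ecc}
S_3(\tau)=S_3(0)+O(s^2).
\end{equation}
By (\ref{EJ}) and (\ref{first}), with $L_1=J-ES_3(0)$, the relation
\[
\Big(\frac{\rmd r}{\rmd\tau}\Big)^2=\Big(E-\frac{ML_1S_3(0)}{r^3}\Big)^2-N^2\Big(1+\frac{L_1^2}{r^2}\Big)+O(s^2)
\]
then holds at all times. The two turning points of the right hand side are simple. Every periastron and apastron of the exact motion therefore lies within $O(s^2)$ of the value given by the linear theory \cite{wp}.

\end{enumerate}

\section{Conclusions}

We have compared the exact motion of a spinning test body in the Schwarzschild spacetime with the geodesic that has the same initial data, with no restriction on the elapsed time. For a stable circular geodesic the tube of the linear theory is permanent. Its walls are displaced by at most $O(s^{3/2})$, and the aligned spin component changes by at most $O(s^2)$. Any chaotic motion with these initial data is confined within the same limits.

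The confinement is due to the twist (\ref{twist}), that is, to the dependence of the spin precession per radial period on the tilt of the spin. The twist is positive on all stable bound geodesics when $\kappa\ge1$, which includes black holes and neutron stars. Spin-induced multipoles beyond the quadrupole affect only the constants in the estimates. At the innermost stable circular geodesic the deviation is no longer linear in the spin, and the sign of the aligned component decides between capture and a permanent oscillation of amplitude proportional to $s^{1/2}$.

Some cases remain open. At the single radius $r_*$ of the pole-dipole model, confinement has been proved for times longer than any fixed power of $1/s$, but not forever. Nothing has been proved for eccentric geodesics with $2\nu\in\mathbb Z$ or $\T=0$, or for $r_0=6M$ with the spin in the orbital plane. We have not estimated the threshold $s_0$, and radiation reaction lies outside the model.

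\end{document}
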